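\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\osc}{osc}

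\begin{document}
\title{Localization by the heat kernel and\\ Weyl's law on $\RCD(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a form of Weyl's law valid on every $\RCD(K,\infty)$ space of finite dimension, compact or not, with no further assumption on the measure. Up to an arbitrarily small relative error in $\lambda$ and a bounded factor in the count, the number of eigenvalues below $\lambda$ is the number of disjoint balls in which the measure grows at an exponential rate less than $2\sqrt\lambda$. For convex potentials on $\R^n$ we show that the classical phase space law holds as soon as the potential grows like $|x|^n$, and that no smaller exponent is sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}

Weyl's theorem \cite{Weyl}, in its version for a closed Riemannian $n$-manifold $M$, states that the number $N(\lambda)$ of eigenvalues of the Laplacian not exceeding $\lambda$ satisfies
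\begin{equation}\label{eq:weyl}
N(\lambda)\sim c_n\mathcal H^n(M)\lambda^{n/2},\qquad c_n:=\frac{\omega_n}{(2\pi)^n},
\end{equation}
where $\omega_n$ is the volume of the Euclidean unit ball. There is a second form of the law, less precise but uniform, which goes back to Gromov \cite{Gromov}: under a lower Ricci bound, $N(\lambda)$ is comparable to the largest number of disjoint balls of radius $\lambda^{-1/2}$.

Both forms make sense on compact $\RCD(K,N)$ spaces with $N<\infty$. Ambrosio, Honda and Tewodrose \cite{AHT} found a necessary and sufficient condition for the first one (see also \cite{ZZ}). Dai, Honda, Pan and Wei \cite{DHPW} showed that this condition can fail: in essential dimension $2$, the function $N(\lambda)$ may grow like $\lambda^{\beta/2}$ for any $\beta>2$. The second form always holds, by the doubling and Poincar\'e inequalities, with constants depending on $N$.

This paper deals with the case $N=\infty$, which is left open in \cite{AHT}. The model is a complete weighted $n$-manifold $(M,g,e^{-V}\mathcal H^n)$ with $\mathrm{Ric}+\mathrm{Hess}\,V\ge Kg$, for instance a log-concave measure on $\R^n$. The measure need not be doubling, and the weight now shapes the spectrum: $N(\lambda)$ grows like $\lambda^n$ for the Gaussian, while for $V=|x|$ the spectrum is not discrete. Under regularity and growth assumptions on $V$, the counting function is governed by the phase space volume
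\begin{equation}\label{eq:Phi}
\Phi(\lambda):=c_n\int_M\Big(\lambda-\frac{|\nabla V|^2}4\Big)_+^{n/2}\di\mathcal H^n,
\end{equation}
see \cite[Section~2.3]{Milman} and \cite{DaiYan}. Under the curvature bound, without such assumptions, one knows that the spectrum is discrete if $K>0$ (see \cite{ChengZhou}), lower bounds on the eigenvalues in terms of concentration \cite{Wang00,Milman}, and dimension-free relations between eigenvalues \cite{Funano,Liu}. To our knowledge, no geometric quantity was known to control the whole spectrum from both sides.

In order to state the main result, we measure the growth of $\meas$ in a ball of a metric measure space $(X,\dist,\meas)$ by
\begin{equation}\label{eq:alpha}
\alpha_r(x):=\inf_{0<\rho<r}\frac1{r-\rho}\arcosh\sqrt{\frac{\meas(B_r(x))}{\meas(B_\rho(x))}}.
\end{equation}
This is roughly half the exponential growth rate of the measure, and it replaces $|\nabla V|/2$. Let $P(\lambda,r)$ be the largest number of disjoint balls $B_r(x)$ with $\alpha_r(x)^2<\lambda$. A test function argument in the spirit of Brooks \cite{Brooks} gives $P(\lambda,r)\le N(\lambda)$, with no curvature assumption. We prove that this bound tells almost the whole story. If $X$ is an $\RCD(K,\infty)$ space of dimension at most $n$ (Definition~\ref{def:dim}), $\eps\in(0,1/2]$ and $R\ge C_0n\eps^{-5/2}$ with $C_0$ universal, then for all $\lambda>|K|R^2$
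\begin{equation}\label{eq:intro}
e^{-150R}N\big((1-\eps)\lambda\big)\le P\big(\lambda,R/\sqrt\lambda\big)\le N(\lambda)
\end{equation}
(Theorem~\ref{thm:main}). Nothing is assumed about compactness, collapsing, the weight or the discreteness of the spectrum. The factor in the count can be traded for a factor in the energy (Theorem~\ref{thm:doubling}): for $K=0$ and all $k\geq1$,
\begin{equation}\label{eq:intro2}
\frac{c}{r_k^2}\le\lambda_k\le\frac{Cn^2}{r_k^2},
\end{equation}
where $r_k$ is the largest radius of $k$ disjoint balls with $\meas(B_r)\le A^n\meas(B_{r/2})$, and $c,C,A$ are universal. On $\RCD(K,N)$ spaces the constants depend only on the essential dimension. Thus they are the same for all the examples of \cite{DHPW}.

As consequences we obtain a necessary and sufficient condition for the discreteness of the spectrum, exact formulas for the bottom of the spectrum and of the essential spectrum when $K=0$, exact eigenvalue asymptotics whenever $\lambda_{2k}\sim\lambda_k$, and a higher order Cheeger inequality whose constant does not depend on $k$.

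We stress that \eqref{eq:intro} does not identify a leading coefficient when $N(\lambda)$ grows polynomially. For convex potentials on $\R^n$, $n\ge2$, we determine the growth under which \eqref{eq:Phi} gives the exact asymptotics (Theorem~\ref{thm:classical}). Define $\Lambda_k$ by $\Phi(\Lambda_k)=k$. Then $\lambda_k\sim\Lambda_k$ for every convex $V$ growing at least like $|x|^n$, with no regularity assumption. For each $p<n$ this fails for some smooth convex $V\ge|x|^p$. In particular it fails for some strongly log-concave measures in every dimension $n\geq3$.

Our technique is to use square roots of heat kernels as a partition of unity. The usual partitions of unity require doubling, which is not available here. The cost of ours in the IMS localization formula is the trace of a Fisher information matrix, which is bounded by the curvature assumption and has rank at most $n$. This is the only point where the dimension enters. The same mechanism appears for the Ricci flow in the work of Bamler \cite{Bamler} (see also \cite{ChowKoirala,Han}), and Lemmas~\ref{lem:partition} and~\ref{lem:variance} are nonsmooth counterparts of his gradient and variance estimates. Reducing spectral questions to Dirichlet problems on balls is an idea of Lieb \cite{Lieb}, and counting eigenfunctions by the dimension-free Harnack inequality is due to Wang \cite{Wang00}.

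Section~2 collects the facts on $\RCD(K,\infty)$ spaces that we need. Section~3 contains the localization inequality. In Section~4 we prove \eqref{eq:intro}, \eqref{eq:intro2} and their corollaries, and Section~5 treats convex potentials.

\section{Notation and preliminaries about $\RCD(K,\infty)$ spaces}

Throughout, $(X,\dist,\meas)$ is an $\RCD(K,\infty)$ space with full support and, without loss of generality, $K\le0$. It is a complete separable length space, and $\meas$ is finite on bounded sets. We refer to \cite{AGS1,AGS2,AGMR} for the facts recalled without a specific reference. Balls are open. In Sections 2--4 the letter $C$ denotes universal constants.

We write $\Gamma$ for the carr\'e du champ, $\E(f)=\int\Gamma(f)\di\meas$, and $\|\cdot\|$ for the norm of $L^2(X,\meas)$. By locality $\Gamma$ is defined on Lipschitz functions, and $\Gamma(f)^{1/2}$ is bounded by the slope of $f$. Lipschitz functions with bounded support are dense in $H^{1,2}(X,\dist,\meas)$. If finitely many Lipschitz functions satisfy $\sum_j\chi_j^2=1$, the Leibniz rule gives the IMS formula
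\begin{equation}\label{eq:IMS}
\sum_j\Gamma(f\chi_j)=\Gamma(f)+f^2\sum_j\Gamma(\chi_j).
\end{equation}
Let $\Delta$ be the generator of $\E$. We denote by $N(\lambda)\in\mathbb N\cup\{\infty\}$ the rank of the spectral projection of $-\Delta$ on $[0,\lambda]$, and by $\lambda_k:=\inf\{\lambda:N(\lambda)\ge k\}$ the min-max values.

\begin{definition}[Dimension]\label{def:dim}
For an integer $n\geq1$, we write $\dim X\le n$ if for all Lipschitz functions $f_1,\dots,f_J$ the matrix $(\Gamma(f_i,f_j))_{ij}$ has rank at most $n$ $\meas$-a.e.
\end{definition}

In other words, the tangent module has dimension at most $n$. This holds for weighted $n$-manifolds, and for $\RCD(K,N)$ spaces of essential dimension $n$ \cite{BrueSemola,GP}.

The heat flow is given by $h_tf(x)=\int f\di\mu_{x,t}$, where $\mu_{x,t}\ll\meas$ are probability measures with finite second moment, and we always use this pointwise version. The semigroup $h_t$ is symmetric and preserves integrals. The curve $t\mapsto\mu_{x,t}$ is $W_2$-continuous on $[0,\infty)$, with $\mu_{x,0}=\delta_x$, and
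\begin{equation}\label{eq:contr}
W_2(\mu_{x,t},\mu_{y,t})\le e^{|K|t}\dist(x,y).
\end{equation}

We use three dimension-free inequalities, stated for $t>0$ with $|K|t\le1$. The first is Wang's Harnack inequality \cite{Wang97}, proved in this setting in \cite[Theorem~3.1]{Li}:
\begin{equation}\label{eq:harnack}
\big(h_t|f|(x)\big)^2\le e^{4\dist^2(x,y)/t}\,h_t(f^2)(y)\qquad\text{for all Borel $f$ and all }x,y\in X.
\end{equation}
By duality, it says that
\begin{equation}\label{eq:chi2}
\mu_{x,t}=\phi\,\mu_{y,t}\qquad\text{with}\qquad\int(\phi-1)^2\di\mu_{y,t}\le e^{4\dist^2(x,y)/t}-1.
\end{equation}
The second is the local logarithmic Sobolev inequality, which follows from the gradient estimate of \cite{Savare} as in \cite[Theorem~5.5.2]{BGL} (see also \cite{Tamanini}). For bounded Lipschitz $f$ and all $x$,
\begin{equation}\label{eq:LSI}
\Ent_{\mu_{x,t}}(f^2)\le Ct\,h_t\Gamma(f)(x),
\end{equation}
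where $\Ent_\mu(g):=\int g\log g\di\mu-\int g\di\mu\,\log\int g\di\mu$. The third is Talagrand's inequality, which follows from \eqref{eq:LSI} by the Otto--Villani theorem in metric spaces \cite{GL}. Denoting by $H$ the relative entropy, for all probability measures $\nu$
\begin{equation}\label{eq:T2}
W_2^2(\nu,\mu_{x,t})\le Ct\,H(\nu\,|\,\mu_{x,t}).
\end{equation}

Finally, $H(\cdot\,|\,\meas)$ is $K$-convex and its squared slope is the Fisher information \cite[Theorem~9.3]{AGS1}. This gives the HWI inequality: if $u$ is Lipschitz with bounded support, $\|u\|=1$, and $\sigma$ is a probability measure with bounded support, then
\begin{equation}\label{eq:HWI}
H(u^2\meas\,|\,\meas)\le H(\sigma\,|\,\meas)+2\E(u)^{1/2}W_2(u^2\meas,\sigma)+\frac{|K|}2W_2^2(u^2\meas,\sigma).
\end{equation}

The next two lemmas compare the growth of the measure with the quantity
\[
\ee_r(x):=\inf\big\{\E(u):\ u\text{ Lipschitz},\ u=0\text{ outside }B_r(x),\ \|u\|=1\big\}.
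\]

\begin{lemma}\label{lem:brooks}
One has $\ee_r(x)\le\alpha_r(x)^2$ and $P(\lambda,r)\le N(\lambda)$.
\end{lemma}
\begin{proof}
Let $a>\alpha_r(x)$ and choose $\rho$ with $\meas(B_r)<\cosh^2(a(r-\rho))\meas(B_\rho)$, where the balls are centered at $x$. Let $u=1$ on $B_\rho$, $u=0$ outside $B_r$, and $u=\sinh(a(r-\dist(x,\cdot)))/\sinh(a(r-\rho))$ on $B_r\setminus B_\rho$. On the annulus $\Gamma(u)-a^2u^2\le a^2/\sinh^2(a(r-\rho))$, so
\[
\E(u)-a^2\|u\|^2\le a^2\Big(\frac{\meas(B_r)-\meas(B_\rho)}{\sinh^2(a(r-\rho))}-\meas(B_\rho)\Big)<0.
\]
The functions attached to disjoint balls are orthogonal in $L^2$ and for $\E$. The second statement then follows from the min-max principle.
\end{proof}

\begin{lemma}\label{lem:hwi}
If $\ee_\rho(x)<\kappa$ and $r>\rho$, then
\[
\log\frac{\meas(B_r(x))}{\meas(B_\rho(x))}\le2\sqrt\kappa\,(r+\rho)+\frac{|K|}2(r+\rho)^2.
\]
\end{lemma}
\begin{proof}
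Apply \eqref{eq:HWI} to a competitor $u$ for $\ee_\rho(x)$ with $\E(u)<\kappa$, and to the normalized restriction $\sigma$ of $\meas$ to $B_r(x)$. We have $H(\sigma|\meas)=-\log\meas(B_r(x))$ and $W_2(u^2\meas,\sigma)\le r+\rho$. Jensen's inequality gives $H(u^2\meas|\meas)\ge-\log\meas(B_\rho(x))$.
\end{proof}

\section{Localization by the heat kernel}

In this section $\dim X\le n$, $t>0$ and $|K|t\le1$.

\begin{lemma}[Partitions of unity]\label{lem:partition}
Let $A_1,\dots,A_J$ be a Borel partition of $X$ and $\chi_j:=(h_t1_{A_j})^{1/2}$. Then the $\chi_j$ are Lipschitz, $\sum_j\chi_j^2=1$, and
\[
\sum_j\Gamma(\chi_j)\le\frac{4n}t\qquad\meas\text{-a.e.}
\]
\end{lemma}
\begin{proof}
Fix $x,y$, let $\phi$ be as in \eqref{eq:chi2}, and set $a_j=\mu_{x,t}(A_j)$, $b_j=\mu_{y,t}(A_j)$. If $b_j=0$ then $a_j=0$. Otherwise, by the Cauchy--Schwarz inequality,
\[
\big(\sqrt{a_j}-\sqrt{b_j}\big)^2\le\frac{(a_j-b_j)^2}{b_j}\le\int_{A_j}(\phi-1)^2\di\mu_{y,t}.
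\]
Hence $\chi=(\chi_j)_j:X\to\R^J$ satisfies $|\chi(x)-\chi(y)|^2\le e^{4\dist^2(x,y)/t}-1$. Since $X$ is a length space, $\chi$ is $2t^{-1/2}$-Lipschitz. Therefore $\Gamma(\xi\cdot\chi)\le4|\xi|^2/t$ for all $\xi\in\mathbb Q^J$, outside a negligible set. At almost every point, the nonnegative matrix $(\Gamma(\chi_i,\chi_j))$ thus has norm at most $4/t$ and rank at most $n$. Its trace is at most $4n/t$.
\end{proof}

The measure $\mu_{x,t}$ may be far from $x$, because there is no bound on the drift. It is nevertheless concentrated at scale $\sqrt{nt}$.

\begin{lemma}[Variance of the heat kernel]\label{lem:variance}
For every $x\in X$,
\[
v_t(x)^2:=\iint\dist^2(y,z)\di\mu_{x,t}(y)\di\mu_{x,t}(z)\le Cnt.
\]
\end{lemma}
\begin{proof}
Let $2\tau\le t$. Given a finite Borel partition $(A_j)$, let $\chi_j$ be the functions of Lemma~\ref{lem:partition} at time $\tau$. The semigroup property and \eqref{eq:LSI} give
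\[
\int\sum_j\mu_{z,\tau}(A_j)\log\frac{\mu_{z,\tau}(A_j)}{\mu_{x,2\tau}(A_j)}\di\mu_{x,\tau}(z)=\sum_j\Ent_{\mu_{x,\tau}}(\chi_j^2)\le Cn.
\]
Along a refining sequence of finite partitions generating the Borel $\sigma$-algebra, the integrand increases to $H(\mu_{z,\tau}|\mu_{x,2\tau})$. By monotone convergence and \eqref{eq:T2},
\[
\int W_2^2(\mu_{z,\tau},\mu_{x,2\tau})\di\mu_{x,\tau}(z)\le Cn\tau.
\]
Now take the $L^2$ norm of the inequality
\[
W_2(\delta_w,\mu_{x,2\tau})\le W_2(\delta_w,\mu_{z,\tau})+W_2(\mu_{z,\tau},\mu_{x,2\tau})
\]
with respect to $\di\mu_{z,\tau}(w)\di\mu_{x,\tau}(z)$. This gives $v_{2\tau}(x)\le\|v_\tau\|_{L^2(\mu_{x,\tau})}+C\sqrt{n\tau}$ for all $x$. Iterating and summing a geometric series, we get
\begin{equation}\label{eq:iter}
v_t(x)\le\|v_\tau\|_{L^2(\mu_{x,t-\tau})}+C\sqrt{nt},\qquad\tau=2^{-i}t,\quad i\geq1.
\end{equation}
By \eqref{eq:contr} the functions $v_\tau$ are $2e$-Lipschitz, and $v_\tau(z)\le2W_2(\mu_{z,\tau},\delta_z)\to0$ as $\tau\to0$. So the norm in \eqref{eq:iter} is at most $\|v_\tau\|_{L^2(\mu_{x,t})}+2eW_2(\mu_{x,t-\tau},\mu_{x,t})$, which tends to $0$ by dominated convergence.
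\end{proof}

\begin{lemma}\label{lem:decomp}
Let $f$ be Lipschitz with bounded support. There exist countably many Lipschitz functions $u_j$ and points $z_j\in X$ such that $\sum_ju_j^2=f^2$ and
\begin{align}
\sum_j\E(u_j)&\le\E(f)+\frac{4n}t\|f\|^2,\label{eq:d1}\\
\sum_j\int\dist^2(z_j,\cdot)\,u_j^2\di\meas&\le Cnt\|f\|^2+Ct^2\E(f).\label{eq:d2}
\end{align}
\end{lemma}
\begin{proof}
Split $X$ into countably many nonempty Borel sets $A_j$ of diameter at most $\sqrt t$, and set $u_j:=f\,(h_t1_{A_j})^{1/2}$. Applying \eqref{eq:IMS} and Lemma~\ref{lem:partition} to the partitions $A_1,\dots,A_J,\bigcup_{j>J}A_j$ and letting $J\to\infty$, we obtain \eqref{eq:d1}.

By Lemma~\ref{lem:variance} at one point of $A_j$ and by \eqref{eq:contr}, there is $z_j$ such that $W_2^2(\mu_{y,t},\delta_{z_j})\le Cnt$ for all $y\in A_j$. For such $y$, if $h_t(f^2)(y)>0$, let $\nu_y:=f^2\mu_{y,t}/h_t(f^2)(y)$. By \eqref{eq:T2} and \eqref{eq:LSI},
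\[
h_t(f^2)(y)\,W_2^2(\nu_y,\mu_{y,t})\le Ct^2h_t\Gamma(f)(y).
\]
The triangle inequality then gives
\[
h_t\big(f^2\dist^2(z_j,\cdot)\big)(y)=h_t(f^2)(y)\,W_2^2(\nu_y,\delta_{z_j})\le Ct^2h_t\Gamma(f)(y)+Cnt\,h_t(f^2)(y).
\]
The resulting inequality is trivial if $h_t(f^2)(y)=0$. By the symmetry of $h_t$, the integral of its left hand side over $A_j$ is $\int\dist^2(z_j,\cdot)u_j^2\di\meas$. Summing over $j$ gives \eqref{eq:d2}.
\end{proof}

\begin{theorem}[Localization inequality]\label{thm:loc}
Let $\kappa,\rho>0$, and let $G$ be the union of the balls $B_\rho(z)$ with $\ee_\rho(z)<\kappa$. Then, for all $f\in H^{1,2}(X,\dist,\meas)$,
\begin{equation}\label{eq:loc}
\kappa\int_{X\setminus G}f^2\di\meas\le\Big(1+\frac{C\kappa t^2}{\rho^2}\Big)\E(f)+C\Big(\frac nt+\frac1{\rho^2}+\frac{n\kappa t}{\rho^2}\Big)\|f\|^2.
\end{equation}
\end{theorem}
\begin{proof}
We claim that, for every $z\in X$ and every Lipschitz $u$ with bounded support,
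\begin{equation}\label{eq:one}
\kappa\int_{X\setminus G}u^2\di\meas\le\E(u)+\frac{\pi^2}{4\rho^2}\|u\|^2+\frac{\pi^2\kappa}{4\rho^2}\int\dist^2(z,\cdot)\,u^2\di\meas.
\end{equation}
If $\ee_\rho(z)<\kappa$, then $\dist(z,\cdot)\ge\rho$ outside $G$ and the last term suffices. If $\ee_\rho(z)\ge\kappa$, let $\theta:=\frac\pi2\min\{\dist(z,\cdot)/\rho,1\}$. The function $u\cos\theta$ vanishes outside $B_\rho(z)$, so by \eqref{eq:IMS}
\[
\kappa\|u\cos\theta\|^2\le\E(u\cos\theta)\le\E(u)+\frac{\pi^2}{4\rho^2}\|u\|^2.
\]
Adding $\kappa\|u\sin\theta\|^2$ and using $\sin\theta\le\pi\dist(z,\cdot)/(2\rho)$ proves the claim.

For $f$ Lipschitz with bounded support, \eqref{eq:loc} is the sum of \eqref{eq:one} over the pairs $(u_j,z_j)$ of Lemma~\ref{lem:decomp}. The general case follows by density.
\end{proof}

\section{Weyl's law}

We first choose the parameters in Theorem~\ref{thm:loc}. The outcome is that every function of low energy has a definite mass near a family of disjoint balls of slow growth.

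\begin{proposition}\label{prop:allowed}
There is a universal constant $C_0\geq1$ with the following property. Assume that $\dim X\le n$ and that $\eps\in(0,1/2]$, $\lambda>0$, $r>0$ satisfy
\begin{equation}\label{eq:range}
r\sqrt\lambda\ge C_0n\eps^{-5/2},\qquad|K|r^2\le1.
\end{equation}
Set $\rho:=\eps r/16$. Then there is a set $Z\subset X$ such that:
\begin{enumerate}
\item[(i)] the balls $B_r(z)$, $z\in Z$, are disjoint and $\meas(B_r(z))<\cosh^2(\sqrt\lambda(r-\rho))\,\meas(B_\rho(z))$;
\item[(ii)] if $\E(f)\le(1-\eps)\lambda\|f\|^2$, then $\int_Uf^2\di\meas\ge\frac\eps4\|f\|^2$, where $U:=\bigcup_{z\in Z}B_{3r}(z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\kappa:=(1-\eps/2)\lambda$ and let $Z$ be a maximal $2r$-separated subset of $\{\ee_\rho<\kappa\}$. The balls $B_r(z)$ are disjoint, and the set $G$ of Theorem~\ref{thm:loc} is contained in $U$.

Since $\sqrt\kappa\le(1-\eps/4)\sqrt\lambda$, for $C_0\ge16$ we have
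\[
\sqrt\lambda(r-\rho)-\sqrt\kappa(r+\rho)\ge\eps r\sqrt\lambda/8\ge2.
\]
Moreover $|K|(r+\rho)^2/2\le1$. Lemma~\ref{lem:hwi} gives, for $z\in Z$,
\[
\log\frac{\meas(B_r(z))}{\meas(B_\rho(z))}\le2\sqrt\lambda(r-\rho)-3<\log\cosh^2\big(\sqrt\lambda(r-\rho)\big),
\]
which is (i).

For (ii) take $t:=Mn/(\eps\lambda)$, with $M\geq1$ to be chosen. If $C_0^2\geq M$, then $t\le r^2$ and so $|K|t\le1$. By \eqref{eq:range},
\[
\frac n{t\lambda}=\frac\eps M,\qquad\frac{\kappa t^2}{\rho^2}+\frac1{\rho^2\lambda}+\frac{n\kappa t}{\rho^2\lambda}\le\frac{768M^2}{C_0^2}\,\eps.
\]
Choosing first $M$ and then $C_0$ large, \eqref{eq:loc} gives
\[
\Big(1-\frac\eps2\Big)\int_{X\setminus U}f^2\di\meas\le\Big(1-\frac{3\eps}4\Big)\|f\|^2,
\]
and (ii) follows.
\end{proof}

\begin{theorem}[Weyl's law]\label{thm:main}
Let $(X,\dist,\meas)$ be an $\RCD(K,\infty)$ space with $\dim X\le n$, and let $\eps\in(0,1/2]$, $\lambda$, $r$ satisfy \eqref{eq:range}. Then
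\[
e^{-150r\sqrt\lambda}\,N\big((1-\eps)\lambda\big)\le P(\lambda,r)\le N(\lambda).
\]
\end{theorem}
\begin{proof}
The second inequality is Lemma~\ref{lem:brooks}. For the first one, let $Z$ be given by Proposition~\ref{prop:allowed}. By (i), $\#Z\le P(\lambda,r)$, and we may assume that this number is finite.

Let $F$ be a subspace of finite dimension $k$ of the spectral subspace of $[0,(1-\eps)\lambda]$, and set $t:=r/\sqrt\lambda\le r^2$. Each $f\in F$ can be written as $f=h_tg$, where $g$ depends linearly on $f$ and $\|g\|\le e^{\lambda t}\|f\|$. Since $h_t(g^2)$ is finite a.e., \eqref{eq:harnack} shows that $f(x)=h_tg(x)$ is defined at every point. For $z\in Z$ and $x,y\in B_{3r}(z)$, \eqref{eq:harnack} gives $f(x)^2\le e^{144r^2/t}h_t(g^2)(y)$. Averaging in $y$, we find
\[
f(x)^2\le\frac{e^{146r\sqrt\lambda}}{\meas(B_{3r}(z))}\|f\|^2.
\]
Let $f_1,\dots,f_k$ be an orthonormal basis of $F$. Then $\sum_if_i(x)^2$ is the maximum of $f(x)^2$ on the unit sphere of $F$. Integrating and using (ii),
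\[
\frac{\eps k}4\le\int_U\sum_if_i^2\di\meas\le e^{146r\sqrt\lambda}\,\#Z.
\]
We conclude because $4/\eps\le e^{4r\sqrt\lambda}$.
\end{proof}

\begin{remark}
The radius must be at least linear in $n$. Indeed, on $\R^n$ with the Lebesgue measure $N(\lambda)=\infty$ for $\lambda>0$. On the other hand $\ee_r\ge(n/2-1)^2/r^2$ for $n\geq2$, so $P(\lambda,r)=0$ if $r\sqrt\lambda\le n/2-1$. A factor in the count is also needed: on a flat torus, $N(\lambda)/P(\lambda,r)$ is at least of order $(r\sqrt\lambda)^n$ for large $\lambda$.
\end{remark}

At the price of a factor in the energy, the factor in the count disappears.

\begin{theorem}\label{thm:doubling}
There are universal constants $A,C>1$ and $c\in(0,1)$ with the following property. Let $(X,\dist,\meas)$ be an $\RCD(K,\infty)$ space with $\dim X\le n$, and let $D(r)$ be the largest number of disjoint balls $B_r(x)$ with $\meas(B_r(x))\le A^n\meas(B_{r/2}(x))$. Then
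\begin{equation}\label{eq:D}
N(c/r^2)\le D(r)\le N(Cn^2/r^2)\qquad\text{whenever }|K|r^2\le c.
\end{equation}
Consequently, $r_k:=\sup\{r:\ |K|r^2\le c,\ D(r)\ge k\}$ satisfies
\begin{equation}\label{eq:rk}
\frac c{r_k^2}-|K|\le\lambda_k\le\frac{Cn^2}{r_k^2}\qquad\text{for all }k\geq1.
\end{equation}
\end{theorem}
\begin{proof}
Let $C_1:=2^{5/2}C_0$ and $A:=e^{2C_1}$. A ball counted by $D(r)$ satisfies $\alpha_r(x)\le\frac2r\log(2A^{n/2})$. The second inequality in \eqref{eq:D} thus follows from Lemma~\ref{lem:brooks}.

For the first one, apply Proposition~\ref{prop:allowed} with $\eps=1/2$ and $\lambda=C_1^2n^2/r^2$. By (i), $\meas(B_r(z))\le e^{2r\sqrt\lambda}\meas(B_{r/2}(z))$ for $z\in Z$, so $\#Z\le D(r)$. Suppose that $N(c/r^2)>\#Z$, and set $t:=r^2/c$, so that $|K|t\le1$. The spectral subspace of $[0,c/r^2]$ then contains a nonzero function $f=h_tg$ which vanishes on $Z$, and $\|g\|\le e\|f\|$. For $z\in Z$ and $x\in B_{3r}(z)$, \eqref{eq:chi2} gives
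\[
f(x)^2=\big(h_tg(z)-h_tg(x)\big)^2\le(e^{36c}-1)\,h_t(g^2)(x).
\]
Hence $\int_Uf^2\di\meas\le(e^{36c}-1)e^2\|f\|^2$. For $c$ small this contradicts (ii).

The upper bound in \eqref{eq:rk} is immediate from \eqref{eq:D}. The lower bound is trivial if $r_k$ is the right endpoint of the range of radii. Otherwise $N(c/r^2)\le D(r)<k$ for $r$ slightly larger than $r_k$, so $\lambda_k\ge c/r_k^2$.
\end{proof}

In the following corollaries, $X$ is an $\RCD(K,\infty)$ space with $\dim X\le n$.

\begin{corollary}[Discrete and essential spectrum]
The spectrum of $-\Delta$ is discrete if and only if $D(r)<\infty$ for all sufficiently small $r$. If $K=0$, then
\[
\inf\sigma(-\Delta)=\lim_{r\to\infty}\inf_{x\in X}\alpha_r(x)^2,\qquad
\inf\sigma_{\rm ess}(-\Delta)=\lim_{r\to\infty}\inf\{\lambda:P(\lambda,r)=\infty\}.
\]
\end{corollary}
\begin{proof}
The first statement follows from \eqref{eq:D}. In the two formulas, the inequality $\le$ holds for each $r$ by Lemma~\ref{lem:brooks}. Conversely, if $N((1-\eps)\lambda)$ is positive (respectively infinite), then so is $P(\lambda,r)$ for all large $r$, by Theorem~\ref{thm:main}.
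\end{proof}

\begin{corollary}[Exact asymptotics]
Let $\Omega_k(R):=\inf\{\lambda:P(\lambda,R/\sqrt\lambda)\ge k\}$. Then $\lambda_k\le\Omega_k(R)$. If $\lambda_k\to\infty$ and $\lambda_{2k}/\lambda_k\to1$, then
\[
\lim_{R\to\infty}\limsup_{k\to\infty}\frac{\Omega_k(R)}{\lambda_k}=1.
\]
\end{corollary}
\begin{proof}
The first claim is Lemma~\ref{lem:brooks}. Let $R\ge C_0n\eps^{-5/2}$ and let $M\geq e^{150R}$ be an integer. As soon as $\lambda_k>|K|R^2$, Theorem~\ref{thm:main} gives $(1-\eps)\Omega_k(R)\le\lambda_{Mk}$. By assumption $\lambda_{Mk}/\lambda_k\to1$.
\end{proof}

Let $\mathsf h_k$ be the infimum of $\max_i\meas^+(E_i)/\meas(E_i)$ over $k$-tuples of disjoint Borel sets of positive finite measure, where $\meas^+$ is the lower Minkowski content. The general inequalities $\mathsf h_k\le C_k\sqrt{\lambda_k}$ of \cite{LOT,Miclo} have constants which grow with $k$. Here the dimension takes the place of $k$.

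\begin{corollary}[Higher order Cheeger inequality]
For all $k\geq1$ one has $\mathsf h_k\le Cn\sqrt{\lambda_k+|K|}$.
\end{corollary}
\begin{proof}
If $B_r(x)$ is counted by $D(r)$, the monotone function $\rho\mapsto\log\meas(B_\rho(x))$ has derivative at most $2n\log A/r$ at some $\rho\in(r/2,r)$. This derivative bounds $\meas^+(B_\rho(x))/\meas(B_\rho(x))$. Hence $\mathsf h_k\le Cn/r_k$, and we conclude by \eqref{eq:rk}.
\end{proof}

\section{Convex potentials}

Let $V:\R^n\to\R$ be convex and $\meas=e^{-V}\mathcal L^n$. With the Euclidean distance this is an $\RCD(0,\infty)$ space of dimension $n$, and $\E(f)=\int|\nabla f|^2\di\meas$. Constants may now depend on $n$. For $s>0$ we set
\[
S_s:=\{x:\ \text{$V$ has a subgradient of norm at most $s$ at $x$}\},\qquad
\Theta(s):=s^n\mathcal L^n(S_s+B_{1/s}).
\]
The volume \eqref{eq:Phi} ignores the lower dimensional parts of $S_s$, whereas $\Theta$ thickens them to one wavelength.

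\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item[(i)] If $x\in S_s$, then $\alpha_r(x)<s/2+(n+2)/r$.
\item[(ii)] If $B_r(z)\cap S_s=\emptyset$ and $\rho<r$, then $2\sqrt{\ee_\rho(z)}\ge\dfrac{s(r-\rho)-n}{r+\rho}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $|w|<r$, convexity and the inequality $V(x)\le V(x+w)+sr$ give $V(x+w/2)\le V(x+w)+sr/2$. Hence $\meas(B_r(x))\le2^ne^{sr/2}\meas(B_{r/2}(x))$. Take $\rho=r/2$ in \eqref{eq:alpha} and use $\arcosh a\le\log(2a)$.

(ii) Let $x_0$ minimize $V$ on $\overline B_r(z)$, and let $x\in B_\rho(z)$. The minimum of $V+s|\cdot-x|$ on $\overline B_{r-\rho}(x)$ is attained on the boundary, because an interior minimum point would belong to $S_s$. Hence $V(x_0)\le V(x)-s(r-\rho)$, and by convexity $\nabla V(x)\cdot(x-x_0)\ge s(r-\rho)$ a.e.\ in $B_\rho(z)$. If $u$ is Lipschitz and vanishes outside $B_\rho(z)$, integrating the divergence of $u^2e^{-V}(x-x_0)$ gives
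\[
\big(s(r-\rho)-n\big)\|u\|^2\le2\int u\,\nabla u\cdot(x-x_0)\di\meas\le2(r+\rho)\|u\|\,\E(u)^{1/2}.\qedhere
\]
\end{proof}

\begin{corollary}[Weyl's law for all log-concave measures]\label{cor:theta}
For $\eps\in(0,1/2]$ there is $C=C(n,\eps)$ such that, for all convex $V$ and all $s>0$,
\[
C^{-1}\Theta\big((1-\eps)s\big)\le N(s^2/4)\le C\,\Theta\big((1+\eps)s\big).
\]
\end{corollary}
\begin{proof}
Let $r:=2(n+2)/(\eps s)$. By Lemma~\ref{lem:convex}(i), $\alpha_r<s/2$ on $S_{(1-\eps)s}$. A maximal $2r$-separated subset of this set therefore has at most $N(s^2/4)$ points, which gives the first inequality.

For the second, let $\lambda:=(1+\eps/2)^2s^2/4$. Theorem~\ref{thm:main} gives $N(s^2/4)\le CP(\lambda,\rho)$ for some $\rho=C'(n,\eps)/s$. The balls counted by $P(\lambda,\rho)$ have $\ee_\rho<\lambda$. By Lemma~\ref{lem:convex}(ii), their centers are within distance $C/s$ of $S_{(1+\eps)s}$. These centers are $2\rho$-separated, so there are at most $C\Theta((1+\eps)s)$ of them.
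\end{proof}

We now turn to the phase space law. If $V$ is superlinear, the sets $S_s$ are bounded and $\Phi$ is finite, so we can define $\Lambda_k$ by $\Phi(\Lambda_k)=k$. Note that
\begin{equation}\label{eq:scal}
\Phi(a\lambda)\ge a^{n/2}\Phi(\lambda)\quad\text{for }a\ge1,\qquad\lim_{\lambda\to\infty}\frac{\Phi(\lambda)}{\lambda^{n/2}}=\infty.
\end{equation}

\begin{example}
Let $V=\varphi(|x_1|+\dots+|x_n|)$ with $\varphi'(t)=(\log(1+t))^{1/4}$. Then $S_s$ is the union, over the coordinate subspaces of dimension $j=1,\dots,n$, of their $\ell^1$-balls of radius $e^{s^4/j^2}-1$. Hence $\log\Theta(s)\sim s^4$, while $\log\Phi(s^2/4)\sim s^4/n$. Corollary~\ref{cor:theta} gives
\[
\lambda_k\sim\tfrac14\sqrt{\log k},\qquad\text{whereas}\qquad\Lambda_k\sim\tfrac14\sqrt{n\log k}.
\]
\end{example}

\begin{proposition}\label{prop:bracket}
Let $V$ be convex and superlinear, $\eps\in(0,1)$, $\lambda>0$ and $S_{6\sqrt\lambda}\subset B_L(0)$. Then
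\[
\Phi\big((1-\eps)\lambda\big)-E\le N(\lambda)\le\Phi\big((1+\eps)\lambda\big)+E,\qquad E:=C(n,\eps)\big(1+L\sqrt\lambda\big)^{n-1}.
\]
\end{proposition}
\begin{proof}
Fix $\delta\in(0,1/10)$ and $R=R(n,\delta)$ large. Set $s:=2\sqrt\lambda$ and tile $\R^n$ by cubes $Q$ of side $\ell:=R/s$. Let $Q^+$ be the concentric open cube of side $(1+\delta)\ell$, and $Q^*$ the concentric ball of radius $9\sqrt n\,\ell$. We write $N_Q,N_{Q^+}$ for the Dirichlet counting functions of $\E$, and $\Phi_Q$ for the contribution of $Q$ to \eqref{eq:Phi}.

For $R$ large there are smooth functions $\eta_Q$ supported in $Q^+$ with $\sum\eta_Q^2=1$ and $\sum|\nabla\eta_Q|^2\le C(\delta\ell)^{-2}\le\delta\lambda$. By \eqref{eq:IMS} and the min-max principle,
\begin{equation}\label{eq:br}
\sum_QN_Q(\lambda)\le N(\lambda)\le\sum_QN_{Q^+}\big((1+\delta)\lambda\big).
\end{equation}
We call $Q$ \emph{forbidden} if $Q^*\cap S_{3s}=\emptyset$. A cube which is not forbidden is \emph{regular} if $|\nabla V-\xi_Q|\le\delta s$ a.e.\ in $Q^+$ for some $\xi_Q\in\R^n$, and \emph{singular} otherwise.

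\smallskip\noindent\emph{Forbidden cubes.} We apply Lemma~\ref{lem:convex}(ii) at level $3s$, with $\rho=\sqrt n\,\ell$ and $r=9\rho$. For $R\geq\sqrt n$ it shows that the first Dirichlet eigenvalue of $Q^+$ is at least $s^2=4\lambda$. Thus $N_{Q^+}(2\lambda)=0$, and clearly $\Phi_Q(2\lambda)=0$.

\smallskip\noindent\emph{Regular cubes.} Let $b:=|\xi_Q|/2$. For $u\in H^1_0(Q^+)$ and $w:=ue^{-V/2}$ we have $\E(u)=\int|\nabla w+\frac12w\nabla V|^2\di x$. Replacing $\nabla V$ by $\xi_Q$, we get
\[
\Big|\E(u)^{1/2}-\Big(\int\big(|\nabla w|^2+b^2w^2\big)\di x\Big)^{1/2}\Big|\le\delta\sqrt\lambda\,\|u\|.
\]
For $\kappa\ge0$, the number of Dirichlet eigenvalues at most $\kappa$ of the Euclidean Laplacian on a cube of side $a$ lies between $c_na^n(\sqrt\kappa-\pi\sqrt n/a)_+^n$ and $c_na^n\kappa^{n/2}$. Moreover $|\nabla V|/2$ differs from $b$ by at most $\delta\sqrt\lambda$ on $Q$. For $R\ge4\pi\sqrt n/\delta$ we deduce
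\begin{align*}
N_Q(\lambda)&\ge c_n\ell^n\big((1-3\delta)\lambda-b^2\big)_+^{n/2}\ge\Phi_Q\big((1-6\delta)\lambda\big),\\
N_{Q^+}\big((1+\delta)\lambda\big)&\le c_n(1+\delta)^n\ell^n\big((1+2\delta)^2\lambda-b^2\big)_+^{n/2}\le(1+\delta)^n\Phi_Q\big((1+3\delta)^2\lambda\big).
\end{align*}

\smallskip\noindent\emph{Singular cubes.} We have $\Phi_Q(2\lambda)\le CR^n$. A log-concave measure on a convex set of diameter $d$ has Neumann spectral gap at least $\pi^2/d^2$ \cite{FNT}. Splitting $Q^+$ into at most $CR^n$ cubes of diameter less than $\pi/\sqrt{2\lambda}$, we also get $N_{Q^+}(2\lambda)\le CR^n$. It remains to count these cubes.

The function $W(x):=\min_y\{V(y)+4s|x-y|\}$ is convex and $4s$-Lipschitz. At a point of differentiability where $W<V$ one has $|\nabla W|=4s$, because $W$ decreases at this rate towards a minimizer $y$. A subgradient of $V$ of norm at most $4s$ is also a subgradient of $W$ at the same point.

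Suppose that $Q$ is not forbidden and that $\osc_{Q^*}\nabla W\le\delta s$. Then $W$ has a subgradient of norm at most $3s$ at some point of $Q^*$, so $|\nabla W|<4s$ a.e.\ in $Q^*$. Hence $W=V$ in $Q^*$ and $Q$ is regular. Every singular cube therefore has $\osc_{Q^*}\nabla W>\delta s$.

On the other hand, for a ball $B$ of radius $a$,
\[
\osc_B\nabla W\le Ca^{1-n}\Delta W(2B),
\]
where $\Delta W$ is the distributional Euclidean Laplacian, a nonnegative measure. Indeed $|D^2W|\le C\Delta W$, so two applications of the Poincar\'e inequality give an affine function whose mean distance from $W$ on $2B$ is at most $Ca^{2-n}\Delta W(2B)$. One concludes by the interior Lipschitz estimate for convex functions \cite[Section~6.3]{EG}.

Thus each singular cube satisfies $\Delta W(2Q^*)\ge C^{-1}\delta s\ell^{n-1}$. The balls $2Q^*$ have bounded overlap and lie in $B_{L+C\ell}(0)$. By the divergence theorem, $\Delta W(B_{L+C\ell}(0))\le Cs(L+\ell)^{n-1}$. The number of singular cubes is therefore at most $C\delta^{-1}(1+L/\ell)^{n-1}$.

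We insert these estimates in \eqref{eq:br}, absorb the factor $(1+\delta)^n$ by \eqref{eq:scal}, and choose $\delta$ small in terms of $\eps$.
\end{proof}

\begin{theorem}[The threshold for the phase space law]\label{thm:classical}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] If $V:\R^n\to\R$ is convex and $\liminf_{|x|\to\infty}V(x)/|x|^n>0$, then $\lambda_k/\Lambda_k\to1$.
\item[(b)] For every $p\in(1,n)$ there is a smooth convex function $V\ge|x|^p$ on $\R^n$ such that $\liminf_{k\to\infty}\lambda_k/\Lambda_k=0$. If $p\ge2$, one can require in addition that $D^2V\ge2\,\mathrm{Id}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) If $x\in S_s$, then $V(x)\le V(0)+s|x|$, so $|x|^{n-1}=O(s)$ as $s\to\infty$. The error in Proposition~\ref{prop:bracket} is thus $E=O(\lambda^{n/2})$. By \eqref{eq:scal}, for each $\eps\in(0,1/2)$ and all large $\lambda$,
\[
\Phi\big((1-2\eps)\lambda\big)\le N(\lambda)\le\Phi\big((1+2\eps)\lambda\big),
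\]
which proves the claim.

(b) Write $z=(x,y)\in\R^{n-1}\times\R$. Constants now depend only on $n$ and $p$. Let $s_0=L_0=1$. For $j\ge1$ we choose, in this order, $b_j:=j^2+L_{j-1}+2$, a large number $s_j\ge2s_{j-1}$, the length $L_j:=s_j^{1/(p-1)}$, and a small number $\delta_j\le1/(j+1)$. Let $\Psi_j$ be the convolution of
\[
s_j\big(|x|+j|y|-b_j\big)_+
\]
with a nonnegative radial mollifier supported in $B_{\delta_j}$, and set
\[
V(z):=(1+|z|^2)^{p/2}+\sum_{j\ge1}\Psi_j(z).
\]
Since $\Psi_j=0$ on $\{|x|+j|y|\le b_j-1\}$, the sum is locally finite. Hence $V$ is smooth and convex, $V\ge|z|^p$, and $D^2V\ge2\,\mathrm{Id}$ if $p\geq2$.

Each summand is convex and even in $y$, so its $y$-derivative has the sign of $y$. It follows that $|\partial_yV|\ge|\partial_y\Psi_j|=js_j$ wherever $|y|>\delta_j$ and $|x|+j|y|>b_j+1$. Each summand is also even in $z$, so $\nabla V\cdot z\ge p|z|^2(1+|z|^2)^{p/2-1}$. The set $\{|\nabla V|<js_j\}$ is therefore contained in a ball whose radius depends only on $js_j$ and $p$. We take $\delta_j$ so small that the slab $\{|y|\le\delta_j\}$ has volume at most $1$ in this ball. Then $\mathcal L^n(\{|\nabla V|<js_j\})\le Cb_j^n$, and
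\begin{equation}\label{eq:small}
\Phi(j^2s_j^2/4)\le C(js_jb_j)^n.
\end{equation}

Consider now the disc $\{y=0,\ |x|\le L_j\}$. On it $\partial_yV=0$, and the functions $\Psi_i$ with $i>j$ vanish nearby. Hence $|\nabla V|\le CL_j^{p-1}+\sum_{i\le j}s_i\le Cs_j$ there. By Lemma~\ref{lem:convex}(i), $\alpha_{1/s_j}<Cs_j$ on the disc. Packing balls of radius $1/s_j$ centered on the disc, Lemma~\ref{lem:brooks} gives
\[
k_j:=N(C^2s_j^2)\ge C^{-1}(s_jL_j)^{n-1}=C^{-1}s_j^{\,q},\qquad q:=\frac{(n-1)p}{p-1}.
\]
Here $k_j$ is finite by Proposition~\ref{prop:bracket}. The inequality $p<n$ means exactly that $q>n$. We can thus choose $s_j$ so large that $C^{-1}s_j^{\,q}$ exceeds the right hand side of \eqref{eq:small}. Then $\Lambda_{k_j}>j^2s_j^2/4$, while $\lambda_{k_j}\le C^2s_j^2$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGMR} L.~Ambrosio, N.~Gigli, A.~Mondino, T.~Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015).
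\bibitem{AGS1} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. 195 (2014).
\bibitem{AGS2} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).
\bibitem{AHT} L.~Ambrosio, S.~Honda, D.~Tewodrose, \emph{Short-time behavior of the heat kernel and Weyl's law on $\RCD^*(K,N)$ spaces}, arXiv:1701.03906.
\bibitem{BGL} D.~Bakry, I.~Gentil, M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.
\bibitem{Bamler} R.~Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.
\bibitem{Brooks} R.~Brooks, \emph{A relation between growth and the spectrum of the Laplacian}, Math. Z. 178 (1981).
\bibitem{BrueSemola} E.~Bru\`e, D.~Semola, \emph{Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. 73 (2020).
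\bibitem{ChengZhou} X.~Cheng, D.~Zhou, \emph{Eigenvalues of the drifted Laplacian on complete metric measure spaces}, arXiv:1305.4116.
\bibitem{ChowKoirala} B.~Chow, R.~Koirala, \emph{The Fisher metric of the Ricci flow heat kernel}, arXiv:2608.14478.
\bibitem{DHPW} X.~Dai, S.~Honda, J.~Pan, G.~Wei, \emph{Singular Weyl's law with Ricci curvature bounded below}, arXiv:2208.13962.
\bibitem{DaiYan} X.~Dai, J.~Yan, \emph{Witten deformation on non-compact manifold: heat kernel expansion and local index theorem}, arXiv:2011.05468.
\bibitem{EG} L.~C.~Evans, R.~F.~Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.
\bibitem{FNT} V.~Ferone, C.~Nitsch, C.~Trombetti, \emph{A remark on optimal weighted Poincar\'e inequalities for convex domains}, Rend. Lincei Mat. Appl. 23 (2012).
\bibitem{Funano} K.~Funano, \emph{Eigenvalues of Laplacian and multi-way isoperimetric constants on weighted Riemannian manifolds}, arXiv:1307.3919.
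\bibitem{GL} N.~Gigli, M.~Ledoux, \emph{From log Sobolev to Talagrand: a quick proof}, Discrete Contin. Dyn. Syst. 33 (2013).
\bibitem{GP} N.~Gigli, E.~Pasqualetto, \emph{Equivalence of two different notions of tangent bundle on rectifiable metric measure spaces}, Comm. Anal. Geom. 30 (2022).
\bibitem{Gromov} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999, Appendix~C.
\bibitem{Han} B.-X.~Han, \emph{Heat codimension and scalar curvature}, arXiv:2608.20854.
\bibitem{LOT} J.~R.~Lee, S.~Oveis Gharan, L.~Trevisan, \emph{Multi-way spectral partitioning and higher-order Cheeger inequalities}, arXiv:1111.1055.
\bibitem{Li} H.~Li, \emph{Dimension free Harnack inequalities on $\RCD(K,\infty)$ spaces}, arXiv:1308.6129.
\bibitem{Lieb} E.~H.~Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. 74 (1983).
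\bibitem{Liu} S.~Liu, \emph{An optimal dimension-free upper bound for eigenvalue ratios}, arXiv:1405.2213.
\bibitem{Miclo} L.~Miclo, \emph{On hyperboundedness and the spectrum of Markov operators}, Invent. Math. 200 (2015).
\bibitem{Milman} E.~Milman, \emph{Spectral estimates, contractions and hypercontractivity}, arXiv:1508.00606.
\bibitem{Savare} G.~Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).
\bibitem{Tamanini} L.~Tamanini, \emph{From Harnack inequality to heat kernel estimates on metric measure spaces and applications}, arXiv:1907.07163.
\bibitem{Wang97} F.-Y.~Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields 109 (1997).
\bibitem{Wang00} F.-Y.~Wang, \emph{Functional inequalities, semigroup properties and spectrum estimates}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 3 (2000).
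\bibitem{Weyl} H.~Weyl, \emph{\"Uber die asymptotische Verteilung der Eigenwerte}, Nachr. Ges. Wiss. G\"ottingen (1911).
\bibitem{ZZ} H.-C.~Zhang, X.-P.~Zhu, \emph{Weyl's law on $\RCD^*(K,N)$ metric measure spaces}, Comm. Anal. Geom. 27 (2019).
\end{thebibliography}

\end{document}
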